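# A near-cubic bound for unambiguous automata and codes, and a counterexample to Rystsov's mortality conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

A parallel lexer needs a short window of input that reveals a token boundary in every context. For uniquely decodable token sets this is a classical problem, that of finding short words of minimum rank in unambiguous automata.

We prove that every $n$-state unambiguous automaton has a word of minimum rank of length $O(n^3\log^4 n)$. The same holds for all families of nonnegative integer matrices of joint spectral radius at most one. The previous bound was $O(n^5)$, and any exponent below $3$ would give the first subcubic bound for the Černý problem. We also lower the exponent for minimum nonzero rank from $5$ to $4$. Finally, we disprove Rystsov's 1992 conjecture that a finite monoid of rational matrices containing zero has a zero product of quadratic length.

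## 1. Introduction

Nidhögg [1] asks how long a window must be to certify a token boundary for a maximal-munch lexer with $n$ states. He shows that the answer is $2^{\Theta(n)}$ in general. He also identifies an *exact class* of token sets, in which every concatenation of tokens has one factorization and the scanner finds it. These token sets are codes, so for them the question is the synchronization problem for codes. We study that problem in its general matrix form.

An *automaton* on a set $Q$ of $n$ states is a monoid morphism $M:\Sigma^*\to\mathbb N^{Q\times Q}$, where $\Sigma$ is a finite alphabet. The entry $M(w)_{pq}$ counts the paths from $p$ to $q$ labelled $w$. The automaton is *unambiguous* if every $M(w)$ is a zero-one matrix.

The *rank* of a word $w$ is the real rank of $M(w)$, and $w$ is *killing* if $M(w)=0$. The *joint spectral radius* is $\lim_t\max_{|w|=t}\|M(w)\|^{1/t}$. It is at most one whenever $M(\Sigma^*)$ is finite, and in particular for unambiguous automata.

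### Previous results

Berstel and Perrin [2] conjectured in 1986 that unambiguous automata have minimum-rank words of length $O(n^2)$. Even for complete deterministic automata, the setting of the Černý conjecture, the best known bound is cubic [3].

| Word sought | Best previous bound | This paper |
|---|---|---|
| Minimum rank, including killing words; joint spectral radius at most one | $(n^5+15n^4)/16$, Kiefer and Mascle [4] | $O(n^3\log^4n)$ |
| Minimum rank $r\ge1$; strongly connected and unambiguous | $O(rn^3)$, hence $O(n^4)$, Carpi [5]; see also [6] | $O(n^3\log^2n)$ |
| Minimum nonzero rank; strongly connected and unambiguous | $O(n^5)$, Ryzhikov [7] | $O(n^4\log^4n)$ |
| Zero product in a finite monoid of rational matrices | between $\Omega(n^2)$ [8] and $3^{n^2}$ [9] | between $\Omega(n^3)$ and $n^22^n$ |

Quadratic bounds were recently proved in two special cases. Chandelkar and Chadha [10] treat killing words when each strongly connected component has a state meeting all its cycles, which covers finite codes. Chadha [11] treats reset words of finite maximal prefix codes.

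### New results

All implied constants are absolute, and $n\ge2$ in the asymptotic statements.

**Theorem 1.** Every $n$-state automaton of joint spectral radius at most one has a word of minimum rank of length $O(n^3\log^4n)$. In particular, if it has a killing word, it has one of that length. If it is unambiguous, strongly connected and has no killing word, the bound is $O(n^3\log^2n)$.

Complete deterministic automata are unambiguous, and their words of rank one are the reset words. So Theorem 1 brings the general problem within logarithmic factors of the best bound known for the Černý problem.

**Theorem 2.** Every strongly connected unambiguous automaton with $n$ states has a word of minimum nonzero rank of length $O(n^4\log^4n)$.

**Theorem 3.** Delete at least one edge from a strongly connected unambiguous automaton with $n$ states. The result has a killing word of length at most $(2n-1)(2(n+1)\ln n+1)$.

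Theorem 3 is optimal up to the logarithm. It covers strongly connected incomplete deterministic automata, which can require quadratic length [8, 10].

Rystsov [12] conjectured a quadratic bound on zero products in all finite matrix monoids. This fails over finite fields [13]. Over the rationals it is recorded as open in [9].

**Theorem 4.**

1. For every $k\ge2$ there are two integer matrices of dimension $n=6k+2$ that generate a finite monoid containing zero, and whose shortest zero product has length greater than $n^3/216$.
2. If real $n\times n$ matrices generate a finite monoid containing zero, they have a zero product of length less than $n^22^n$.

Section 5 gives the consequences for token boundaries.

### Method and credit

Strongly connected unambiguous automata without killing words have an exactly conserved Perron weight [6], an idea going back to Friedman [14]. When killing words exist, weight leaks, and the difficulty is that it might leak very slowly.

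We take weights from a rapidly mixing random word. Either some word leaks enough weight to give a short killing word, or weight is approximately conserved. In the second case there is a parameter $s$ with two properties:

- one path can be isolated from all competing paths using about $sn^2$ letters;
- only $O(n/s)$ mutually unconnected isolated paths can be created.

The parameter cancels in the product, which gives the cubic bound.

Isolating words come from [4, 5]. Markov chains driven by short words were used for deterministic automata in [15]. The new steps are the use of approximate conservation, the cheap isolation (Lemmas 9 and 10), and the multiscale count (Lemma 12).

We use one standard fact, due to Schützenberger.

**Fact 5.** Let $N$ be a morphism from $\Sigma^*$ to real $d\times d$ matrices, let $f$ be a row vector, and let $g$ be a column vector. If $fN(x)g\ne0$ for some $x$, then this holds for some $x$ with $|x|<d$.

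Indeed, the spaces spanned by $\{fN(x):|x|\le t\}$ grow strictly with $t$ until they stabilize.

## 2. The core statement

To obtain Theorems 1 and 2 together, we restrict words to a submonoid $\mathcal N\subseteq\Sigma^*$. Let $M:\mathcal N\to\{0,1\}^{Q\times Q}$ be a monoid morphism for ordinary matrix multiplication, with $|Q|=n\ge1$. In Sections 2 and 3 all words belong to $\mathcal N$.

A *column* is a vector $M(w)e_p$, and a *row* is a vector $e_p^{\top}M(w)$. These are zero-one vectors, and we identify them with subsets of $Q$. Unit vectors are both rows and columns. If $C$ is a column, so is $M(x)C$. For every row $R$ and column $C$ we have $RC\in\{0,1\}$.

Assume that $D\ge1$ satisfies three conditions.

- **(H1)** For all $p,q$ there is a word $u_{pq}$ with $M(u_{pq})_{pq}=1$ and $|u_{pq}|\le D/n$.
- **(H2)** Two states that lie in a common column lie in a column of some $M(w)$ with $|w|\le D$. The same holds for rows.
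- **(H3)** For real vectors $f,g$, if $fM(x)g\ne1$ for some $x$, then this holds for some $x$ with $|x|\le D$.

Put $\ell=\lceil\log_2(2n)\rceil$.

**Proposition 6.** Fix a state $o$. One of the following holds.

**(a)** There is a killing word of length $O(nD\ell^4)$.

**(b)** The minimum rank $r$ is positive, and there is a word $W$ of length $O(nD\ell^2)$ with $r$ factorizations $W=W_j'W_j''$ such that
$$M(W)=\sum_{j=1}^r M(W_j')\,e_oe_o^{\top}M(W_j'').$$
In particular, $W$ has rank $r$.

## 3. Proof of Proposition 6

Inequalities between vectors or matrices are entrywise. Set
$$\delta=\frac{10^{-4}}{n\ell^2}.$$

### 3.1 Weights

**Lemma 7.** There are a random word $X$, always of length $O(D\ell)$, a positive row vector $\alpha$, and a positive column vector $\beta$ such that $\Pi=\mathbb E\,M(X)$ satisfies
$$(1-\delta)\,\beta\alpha\le\Pi\le\beta\alpha.\tag{1}$$

*Proof.* For a probability vector $\nu$ on $Q$, choose the word $u_{pq}$ with probability $\frac1n\left(\frac{\nu_q}2+\frac1{2n}\right)$. Let $A_\nu$ be its mean matrix. Then
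$$(A_\nu)_{pq}\ge\frac{\nu_q}{2n}+\frac1{2n^2}.$$
All powers of $A_\nu$ have entries at most one, so its Perron root is at most one. Let $\beta(\nu)$ be its right Perron vector, scaled to have largest entry one. This vector depends continuously on $\nu$.

Map $\nu$ to the probability vector proportional to $\left(\max(\beta(\nu)_q-\frac12,\,0)\right)_q$. This map is continuous, so Brouwer's theorem gives a fixed point $\nu$. Write $A,\rho,\beta$ for the corresponding matrix, root and vector.

The vector $\nu$ is supported where $\beta_q>\frac12$, so $\sum_q\nu_q\beta_q\ge\frac12$. Also $\beta_p\ge(A\beta)_p\ge1/(2n^2)$ for all $p$.

The matrix $K_{pq}=A_{pq}\beta_q/(\rho\beta_p)$ is stochastic, and
$$K_{pq}\ge A_{pq}\beta_q\ge\max\left(\frac{\nu_q\beta_q}{2n},\ \frac1{4n^4}\right).$$
Thus all rows of $K$ dominate one nonnegative vector of mass at least $1/(4n)$, and the stationary distribution $\pi$ has $\pi_q\ge1/(4n^4)$. For $t=\lceil4n\ln(8n^4/\delta)\rceil$, Doeblin's coupling bound gives
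$$|(K^t)_{pq}-\pi_q|\le\left(1-\frac1{4n}\right)^t\le\frac\delta2\,\pi_q.$$

Let $X$ be a product of $t$ independent words chosen as above. Then $|X|\le tD/n=O(D\ell)$ and $\Pi_{pq}=\rho^t\beta_p(K^t)_{pq}/\beta_q$. So (1) holds with $\alpha_q=(1+\delta/2)\rho^t\pi_q/\beta_q$. ∎

Let $U=O(D\ell)$ be the maximum length of $X$ plus $2D$.

**Lemma 8.** Either (a) holds, or every word $x$ satisfies
$$\alpha M(x)\beta\ge1-\delta\left(1+|x|/U\right).\tag{2}$$

*Proof.* Suppose $x$ violates (2), and put $\eta=\delta(1+|x|/U)$. Then $\eta<1$. Take independent copies $X_0,\dots,X_j$ of $X$. By (1),
$$\mathbb E\,M(X_0xX_1x\cdots xX_j)\le(1-\eta)^j\beta\alpha.$$
Again by (1), the entries of $\beta\alpha$ are at most $2$. For $j=\lceil\ln(3n^2)/\eta\rceil$, the expected sum of entries is therefore less than one. That sum is a nonnegative integer, so some outcome is killing. Its length is at most
$$(j+1)(U+|x|)=(j+1)\eta U/\delta=O(\ell U/\delta)=O(nD\ell^4).\qquad∎$$

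**From now on we assume (2) and prove (b).**

Define
$$a=\max_{\text{columns }C}\alpha C,\qquad b=\max_{\text{rows }R}R\beta,\qquad s=nab,$$
and fix a column $C_0$ with $\alpha C_0=a$.

Call a nonnegative row vector $\gamma$ *feasible* if $\gamma C\le a$ for every column $C$. The vector $\alpha$ is feasible. Feasibility is preserved by convex combinations and by $\gamma\mapsto\gamma M(x)$.

For feasible $\gamma$, (1) gives $(1-\delta)a\,\gamma\beta\le\gamma\Pi C_0\le a$. Hence
$$\gamma\beta\le1+2\delta\qquad\text{for every feasible }\gamma.\tag{3}$$

Reversing words and transposing matrices preserves (H1)–(H3), (1) and (2). It exchanges rows with columns, $\alpha$ with $\beta$, and $a$ with $b$. We call this symmetry *duality*.

### 3.2 Cheap isolation

Let $q$ maximize $\beta_q$, and put $\sigma=na\beta_q$. Since $\alpha_p\le a$ and $\beta_p\le b$ for all $p$,
$$s\ge\sigma\ge\alpha\beta\ge1-\delta\ge\tfrac12.$$

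A *loop* is a word $x$ with $M(x)_{qq}=1$. Call $\gamma$ *recent* if it is a convex combination of vectors $\alpha M(u)$ with $|u|\le70\sigma\ell U$. Recent vectors are feasible.

**Lemma 9.** If $\gamma$ is recent and $\gamma_q<0.8a$, there is a loop $x$ with $|x|\le U$ and
$$(\gamma M(x))_q\ge\gamma_q+\frac a{40\sigma}.$$

*Proof.* Let $X'$ be an independent copy of $X$. Consider the random columns
$$C'=M(X')C_0,\qquad C=M(X)C'.$$
By (1) and $\alpha\beta\ge1-\delta$,
$$\mathbb E\,C'\le a\beta,\qquad\mathbb E\,C\ge(1-3\delta)a\beta.$$
The event $\mathcal E=\{q\in C\}$ therefore has probability at least $a\beta_q/2=\sigma/(2n)$. We show that, given $\mathcal E$, the column $C$ is usually almost full and $C'$ is often small.

The variable $a-\gamma C$ is nonnegative. By (2), $\gamma\beta\ge1-\delta(1+70\sigma\ell)$, so the mean of this variable is at most $a\delta(4+70\sigma\ell)$. Thus
$$\mathbb E[a-\gamma C\mid\mathcal E]\le2an\delta\,(4/\sigma+70\ell)\le156\,an\delta\ell<a/40.$$

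Next, $\Pr[\mathcal E\mid C']=(\Pi C')_q\le\beta_q\,\alpha C'\le a\beta_q$. Also $\mathbb E|C'|\le a\sum_p\beta_p\le\sigma$. Thus
$$\mathbb E\big[\,|C'|\ \big|\ \mathcal E\big]\le2\sigma.$$

By Markov's inequality, some outcome satisfies
$$q\in C,\qquad\gamma C\ge0.9a,\qquad|C'|\le4\sigma.$$
Fix this outcome, and let $\gamma'=\gamma-\gamma_qe_q^{\top}\ge0$. Then $\gamma'M(X)C'=\gamma C-\gamma_q\ge a/10$. So some $p\in C'$ has $(\gamma'M(X))_p\ge a/(40\sigma)$. Since $q\in C$, some $p'\in C'$ has $M(X)_{qp'}=1$.

The states $p,p'$ lie in a common column. By (H2) and (H1), a word $w$ of length at most $2D$ leads both to $q$. Then $x=Xw$ is a loop of length at most $U$, and
$$(\gamma M(x))_q=\gamma_q+(\gamma'M(x))_q\ge\gamma_q+\frac a{40\sigma}.\qquad∎$$

Applying Lemma 9 at most $\lceil32\sigma\rceil\le34\sigma$ times gives a loop $x$ with
$$|x|\le34\sigma U,\qquad(\gamma M(x))_q\ge0.8a,$$
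provided the intermediate vectors remain recent. We say that $x$ *fills* $\gamma$. The next lemma turns this approximate statement into an exact one.

**Lemma 10.** There are words $y,v$, each of length at most $70s\ell U$, such that
$$M(y)C=M(y)e_o\ \text{ for every column }C\ni o,\qquad\alpha M(y)e_o\ge0.8a,\tag{4}$$
$$RM(v)=e_o^{\top}M(v)\ \text{ for every row }R\ni o,\qquad e_o^{\top}M(v)\beta\ge0.8b.\tag{5}$$

*Proof.* By duality it suffices to construct $y$. Let $y_0$ fill $\alpha$. For each state $p$ put $\gamma^p=\alpha M(y_0u_{qp})$, so that $(\gamma^p)_p\ge0.8a$.

For a loop $z$, define
$$J(z)=\{p:\ (M(z)C)_p\ne M(z)_{pq}\text{ for some column }C\ni q\}.$$
This set has two properties.

First, $J(zx)\subseteq J(z)$ for every loop $x$. Indeed, if $C\ni q$ is a column, then $M(x)C$ and $M(x)e_q$ are both columns containing $q$. For $p\notin J(z)$, their images under $M(z)$ agree at $p$.

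Second, if $p\in J(z)$, then some column $C$ satisfies $M(z)C\ge M(z)e_q+e_p$. Feasibility of $\gamma^p$ then gives
$$(\gamma^pM(z))_q\le a-(\gamma^p)_p\le0.2a.\tag{6}$$

Start with $z$ empty. While $J(z)\ne\varnothing$, let $x$ fill the average of the vectors $\gamma^pM(z)$ over $p\in J(z)$. The numbers $(\gamma^pM(zx))_q$, for $p\in J(z)$, are at most $a$ and have average at least $0.8a$. By (6), those with $p\in J(zx)$ are at most $0.2a$. Hence $|J(zx)|\le|J(z)|/4$. Replace $z$ by $zx$.

After at most $\ell$ rounds, $J(z)=\varnothing$. Every vector used is a convex combination of vectors $\alpha M(u)$ with
$$|u|\le\big(34\sigma(\ell+1)+1\big)U\le70\sigma\ell U.$$
So all of them are recent, and the applications of Lemma 9 are valid.

Put $y=y_0zu_{qo}$. It obeys the same length bound, and $\alpha M(y)e_o\ge0.8a$ because $z$ is a loop. If $C\ni o$ is a column, then $M(u_{qo})C$ and $M(u_{qo})e_o$ are columns containing $q$. Since $J(z)=\varnothing$, the matrix $M(z)$ sends both to $M(z)e_q$. This proves (4). ∎

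### 3.3 Chains are short

Consider a word
$$W=yv\;x_2\;yv\;x_3\cdots x_N\;yv,\qquad|x_j|\le D.$$
Its $j$-th *cut* is the position between the $j$-th displayed $y$ and the following $v$. Call $W$ a *chain with $N$ cuts* if $M(w)_{oo}=0$ for the factor $w$ between any two different cuts. The word $yv$ is a chain with one cut.

Fix a chain. For $i\le k$, let $W_{ik}$ be the factor from the start of the $i$-th $y$ to the end of the $k$-th $v$. For $i\le j\le k$, split it at cut $j$ as $W_{ik}=w'w''$, and put
$$C_{ij}=M(w')e_o,\qquad R_{jk}=e_o^{\top}M(w'').$$

**Lemma 11.** If $\gamma$ is feasible, so is
$$\gamma M(W_{ik})+\sum_{j=i}^k(a-\gamma C_{ij})R_{jk}.$$

*Proof.* Propagate $\gamma$ through $W_{ik}$, and at each cut raise coordinate $o$ to $a$. By the chain condition, earlier raises contribute nothing to coordinate $o$ at cut $j$. The raise there is therefore $a-\gamma C_{ij}\ge0$, and the final vector is the one displayed.

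Propagation preserves feasibility, so it remains to check the raises. A raise does not change the product with a column that avoids $o$. Just before a raise, the vector has the form $\gamma'M(y)$. By (4), its product with any column containing $o$ equals its coordinate $o$. After the raise, that product is exactly $a$. ∎

Taking $\gamma=0$, and then using duality, gives
$$\Big(\sum_{j=i}^kR_{jk}\Big)C\le1,\qquad R\Big(\sum_{j=i}^kC_{ij}\Big)\le1\tag{7}$$
for every column $C$ and every row $R$.

**Lemma 12.** Every chain has fewer than $8n/s$ cuts.

*Proof.* Put $\lambda_{ij}=\alpha C_{ij}/a$ and $\mu_{jk}=R_{jk}\beta/b$. These numbers lie in $[0,1]$. They measure the weight of the past and of the future of cut $j$.

Let $I=[i,k]$ be an interval of indices. Apply Lemma 11 to $\alpha$, and use (3) and (2):
$$ab\sum_{j\in I}(1-\lambda_{ij})\mu_{jk}\le1+2\delta-\alpha M(W_{ik})\beta\le\delta\left(3+|W_{ik}|/U\right)\le148\,\delta s\ell\,|I|.$$
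The last step uses $|W_{ik}|\le|I|(140s\ell+1)U$ and $s\ell\ge\frac12$. By duality, the same bound holds for $ab\sum_{j\in I}\lambda_{ij}(1-\mu_{jk})$.

Now $ab=s/n$, and $|\lambda-\mu|\le(1-\lambda)\mu+\lambda(1-\mu)$ on $[0,1]^2$. Therefore
$$\sum_{j\in I}|\lambda_{ij}-\mu_{jk}|\le296\,n\delta\ell\,|I|\le\frac{0.03}{\ell}\,|I|.\tag{8}$$

Define
$$m(I)=\min\Big(\sum_{j\in I}\lambda_{ij},\ \sum_{j\in I}\mu_{jk}\Big).$$
By (4) and (5), $m(I)\ge0.8$ when $|I|=1$. Split a longer interval $I=[i,k]$ into a left part $I_1$ and a right part $I_2$. The quantity
$$\sum_{j\in I_1}\lambda_{ij}+\sum_{j\in I_2}\mu_{jk}$$
is at least $m(I_1)+m(I_2)$. By (8), it differs from each sum defining $m(I)$ by at most $0.03|I|/\ell$. Hence
$$m(I)\ge m(I_1)+m(I_2)-0.03|I|/\ell.$$
By induction on $h$, if $|I|=2^h$ with $h\le\ell+3\le4\ell$, then
$$m(I)\ge(0.8-0.03h/\ell)\,2^h\ge2^{h-1}.$$

On the other hand, $a\sum_{j\in I}R_{jk}$ is feasible by (7). So (3) gives $m(I)\le2/(ab)=2n/s$. We conclude that
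$$2^h\le4n/s\qquad\text{whenever }2^h\le N\text{ and }h\le\ell+3.$$
Since $4n/s\le8n<2^{\ell+3}$, this forces $N<2^{\ell+3}$. We may then take $h=\lfloor\log_2N\rfloor$, which gives $N<8n/s$. ∎

### 3.4 A longest chain has minimum rank

Take a chain $W$ with the largest possible number $N$ of cuts. By Lemma 12,
$$|W|\le(8n/s)(140s\ell+1)U=O(nD\ell^2).$$
Write $C_j=C_{1j}$, $R_j=R_{jN}$ and $T=\sum_jR_j$.

By (7), $TM(xy)e_o\in\{0,1\}$ for every $x$. If the value $0$ occurred, (H3) would give such an $x$ with $|x|\le D$. Then $Wxyv$ would be a chain with $N+1$ cuts. Therefore
$$TM(xy)e_o=1\qquad\text{for every }x.\tag{9}$$

Fix any word $x$, and consider the $N\times N$ zero-one matrix $(R_iM(x)C_j)_{i,j}$. Each $C_j$ has the form $M(wy)e_o$, so (9) shows that every column sum is one. By (7), every row sum is at most one. The matrix is thus a permutation matrix. It follows that **every word has rank at least $N$.**

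It remains to prove
$$M(W)=\sum_{j=1}^NC_jR_j.\tag{10}$$
Each summand is at most $M(W)$, and the $C_j$ are pairwise disjoint by (7). So the sum is at most $M(W)$.

Conversely, suppose $M(W)_{pt}=1$. By (4), the column $M(y)e_o$ contains some state $p_0$. The column $C=M(u_{tp_0}y)e_o$ contains $t$. By (9), it meets some $R_j$, say at $t'$.

Split $W=w'w''$ at cut $j$. The column $M(w'')C$ contains $o$, and $w'$ ends with $y$. So (4) gives $M(W)C=M(w')e_o=C_j$, and hence $p\in C_j$. The row $e_p^{\top}M(W)$ now contains both $t$ and $t'$. It meets $C$ at most once, so $t=t'\in R_j$.

This proves (10). Thus $N$ is the minimum rank, and (b) holds. ∎

## 4. Proofs of Theorems 1 and 2

We prove a common generalization.

**Proposition 13.** Let $M$ be an $n$-state automaton of joint spectral radius at most one. Let $G$ be an unambiguous automaton with $m$ states over the same alphabet, let $\kappa$ be one of its states, and put $\mathcal N=\{w:G(w)_{\kappa\kappa}=1\}$. The minimum rank of $M(w)$ over $w\in\mathcal N$ is attained by a word in $\mathcal N$ of length $O(mn^3\log^4n)$.

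*Proof.* The reduction to components follows [4]. The set $\mathcal N$ is a submonoid. Partition $Q$ into classes $Q_1,\dots,Q_h$ of states that are mutually reachable by words of $\mathcal N$. Order the classes so that $M(w)$ is block upper triangular for all $w\in\mathcal N$. The diagonal blocks $M_i$ are then morphisms on $\mathcal N$.

These blocks are zero-one matrices. Otherwise $M(w)_{pq}\ge2$ for some $p,q$ in one class. A return word $u$ would give $M((wu)^t)_{pp}\ge2^t$, contradicting the bound on the joint spectral radius.

Each $M_i$ satisfies (H1)–(H3) with $D=2mn^2$.

- For (H1), take a shortest path from $(\kappa,p)$ to $(\kappa,q)$ in the product of $G$ and $M$. Its length is below $mn\le D/|Q_i|$.
- For (H2), take a shortest path from $(\kappa,p,p')$ to $(\kappa,t,t)$ in the product of $G$ and two copies of $M$. Its length is below $mn^2$. Rows are symmetric.
- For (H3), extend $f,g$ by zeros. Apply Fact 5 to $x\mapsto G(x)_{\kappa\kappa}(fM(x)g-1)$, which has a linear representation of dimension $m(n+1)\le D$.

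Proposition 6 gives a word $w_i\in\mathcal N$ of length $O(|Q_i|\,mn^2\log^4n)$ that attains the minimum rank $r_i$ of $M_i$. Every word in $\mathcal N$ has rank at least $\sum_ir_i$.

For the reverse inequality, use the identity
$$\begin{pmatrix}A&B\\0&E\end{pmatrix}\begin{pmatrix}A'&B'\\0&E'\end{pmatrix}=\begin{pmatrix}A\\0\end{pmatrix}\begin{pmatrix}A'&B'\end{pmatrix}+\begin{pmatrix}B\\E\end{pmatrix}\begin{pmatrix}0&E'\end{pmatrix}.$$
It bounds the rank of the product by $\operatorname{rank}A+\operatorname{rank}E'$. By induction on $h$, the word $w_1\cdots w_h$ has rank at most $\sum_ir_i$. Its length is as claimed. ∎

*Proof of Theorem 1.* Let $G$ have one state with a loop for every letter, so that $\mathcal N=\Sigma^*$. The last assertion of the theorem is Proposition 6(b) with $D=2n^2$. ∎

*Proof of Theorem 2.* Take $G=M$ and any state $\kappa$. Every word of $\mathcal N$ has nonzero rank. By strong connectivity, every word of nonzero rank is a factor of a word of $\mathcal N$, and extending a word cannot increase its rank. So the minimum rank on $\mathcal N$ is the minimum nonzero rank. ∎

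## 5. Windows for uniquely decodable token sets

Let $\mathcal T\subseteq\Sigma^+$ be a nonempty token language recognized by a deterministic automaton with $n$ states. Assume it is a code, meaning that every word of $\mathcal T^*$ has one factorization. A window *occurs* if it is a factor of a word of $\mathcal T^*$. Boundaries below are those of the unique factorization. For the exact class of [1], they are the maximal-munch boundaries.

**Corollary 14.**

1. Suppose some occurring window has a *forced gap*, an offset that is a boundary at every occurrence. Then some occurring window of length $O(n^4\log^4n)$ has one.
2. Suppose every word occurs. Let $r$ be the least number such that some window has $r$ offsets, at least one of which is a boundary at each occurrence. Then a window of length $O(n^3\log^2n)$ has $r$ offsets, exactly one of which is a boundary at each occurrence.
3. If some word does not occur, then some word of length $O(n^3\log^4n)$ does not occur.

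Part 2 says that a near-cubic window leaves a parallel lexer with as few candidate starting points as a window of any length can.

*Proof.* Add a new state $o$ to the token automaton, with copies of the edges leaving the initial state. For each edge entering an accepting state, add an edge with the same source and label that enters $o$. Keep the strongly connected component of $o$.

Closed paths at $o$ correspond bijectively to factorizations. Since $\mathcal T$ is a code, the resulting automaton $M$ is unambiguous. It has at most $n+1$ states. Every occurrence of $W$ gives a path labelled $W$, every such path arises from an occurrence, and the visits to $o$ are the boundaries. Part 3 is now Theorem 1.

For part 2, suppose every path labelled by a window visits $o$ at one of $r$ given offsets. Grouping paths by the first such offset writes the window's matrix as a sum of $r$ matrices of rank at most one. So $r$ is at least the minimum rank. The longest chain of Section 3.4 attains this bound. By (10) and unambiguity, every path labelled by it visits $o$ at a cut, and the chain condition forbids visits at two cuts.

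For part 1, an occurring window with a forced gap has rank one. Theorem 2 gives a short word $w$ with $M(w)=CR$, for nonzero zero-one vectors $C,R$. Choose $t\in R$ and $p\in C$. Choose $x$ leading from $t$ to $o$ and $x'$ leading from $o$ to $p$, each of length at most $n$.

Any path labelled $wxx'w$ runs from some $p'\in C$ to some $t'\in R$. By unambiguity it is the path $p'\to t\to o\to p\to t'$. So the window $wxx'w$ occurs, and its offset $|wx|$ is forced. ∎

## 6. Proof of Theorem 3

Let $\overline M$ be the original automaton, and let $M$ be the automaton after deletion. For each state $q$, choose a closed path of $\overline M$ at $q$ that uses a deleted edge and has length at most $2n-1$. Let $x_q$ be its label.

This is the only path from $q$ to $q$ labelled $x_q$ in $\overline M$. Hence
$$M(x_q)+e_qe_q^{\top}\le\overline M(x_q).$$
Let $A$ and $\overline A$ be the averages of $M(x_q)$ and $\overline M(x_q)$ over $q$. Then $A+I/n\le\overline A$, and so
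$$\sum_{i=0}^j\binom ji n^{-(j-i)}A^i\le\overline A^{\,j}.$$

The entries on the right sum to at most $n^2$. Suppose no product of at most $j$ of the words $x_q$ is killing. Then the entries of each $A^i$, for $i\le j$, sum to at least one. This gives $(1+1/n)^j\le n^2$, and so $j\le2(n+1)\ln n$.

Therefore some product of at most $2(n+1)\ln n+1$ of the words $x_q$ is killing. ∎

## 7. Proof of Theorem 4

**Part 1.** Let $\omega$ be a primitive cube root of unity. The construction uses the fact that $1$, $\omega$ and $1+\omega=-\omega^2$ are all sixth roots of unity.

Take the free $\mathbb Z[\omega]$-module with basis
$$f_i\ \ (i\in\mathbb Z/k),\qquad g_j\ \ (j\in\mathbb Z/(k+1)),\qquad h_1,\dots,h_k.$$
As an abelian group it is $\mathbb Z^{6k+2}$, so its endomorphisms are integer matrices of dimension $n=6k+2$. Put $h_0=f_1+g_1$. Define two endomorphisms, acting on the right.

- $S$ sends $f_i\mapsto f_{i+1}$ and $g_j\mapsto g_{j+1}$, and fixes $h_1,\dots,h_k$.
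- $F$ sends $f_0$ and $g_0$ to $0$, every other $f_i$ to $h_1$, and every other $g_j$ to $\omega h_1$. It also sends $h_1\mapsto h_2\mapsto\cdots\mapsto h_k\mapsto h_0$.

The image of $F$ is the free module $V$ with basis $h_0,\dots,h_k$. On $V$, the product $S^tF$ acts by
$$h_1\mapsto h_2\mapsto\cdots\mapsto h_k\mapsto h_0\mapsto c(t)\,h_1,$$
where
$$c(t)=\mathbf 1[k\nmid t+1]+\omega\,\mathbf 1[k+1\nmid t+1].$$
Thus $c(t)=0$ if $k(k+1)$ divides $t+1$, and otherwise $c(t)$ is a sixth root of unity.

The map $S$ has finite order. Every product containing $F$ has the form
$$S^iF\,(S^{t_1}F)\cdots(S^{t_r}F)\,S^j.$$
On $V$, the product of the parenthesized factors has at most one nonzero entry in each row and column, and these entries are sixth roots of unity. There are finitely many such matrices, so the monoid is finite.

The whole product is zero exactly when the parenthesized product vanishes on $V$. On $V$, a factor with $c(t)\ne0$ is invertible. A factor with $c(t)=0$ is nilpotent and has corank one over $\mathbb Q(\omega)$.

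So a zero product exists, and every zero product contains at least $k+1$ factors with $c(t)=0$. Each of them has length $t+1\ge k(k+1)$. The total length is at least
$$k(k+1)^2>\left(k+\tfrac13\right)^3=n^3/216.$$

**Part 2.** We use the standard rank-reduction step $w\mapsto wxw$ (compare [16]). Write $M(w)$ for the product indexed by a word $w$. Suppose $M(w)\ne0$, and let $V$ be its row space.

Each map $z\mapsto zM(xw)$ preserves $V$. Those that are invertible on $V$ generate a finite group, because the monoid is finite. Give $V$ a Euclidean norm invariant under this group, and fix $0\ne z\in V$.

The function
$$x\mapsto\|zM(x)M(w)\|^2-\|z\|^2$$
has a linear representation of dimension $n^2+1$, using $M(x)\otimes M(x)$. It is nonzero when $M(x)=0$. By Fact 5, it is nonzero for some $x$ with $|x|\le n^2$.

For that $x$, the map induced on $V$ is not an isometry, so it is singular. Hence $wxw$ has smaller rank than $w$. Starting from the empty word, at most $n$ such steps give a zero product of length at most $(2^n-1)n^2$. ∎

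## 8. What remains open

The quadratic conjecture of Berstel and Perrin remains open, even for killing words. Theorem 4 does not refute it, because the counterexample uses negative entries. We do not know whether the exponent in Theorem 2 can be lowered to $3$, or whether finite rational matrix monoids containing zero always have zero products of polynomial length. Our results bound lengths, and we make no claim about the time needed to find the words.
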